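\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[On the number of subset sums of a zero-sum free set]{On the number of subset sums \\ of a large zero-sum free set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k \in \N$, let $\mathsf f(k)$ be the least possible number of nonempty subset sums of a zero-sum free set of $k$ elements in a finite abelian group. Eggleton and Erd{\H o}s asked for the value of $\mathsf f(k)$ in 1972. It has been determined for $k \le 7$, and in general it lies between $k^2/6$ and $\lfloor k^2/2 \rfloor + 1$. We prove that $\mathsf f(k) = \lfloor k^2/2 \rfloor + 1$ for all sufficiently large $k$, and we find all extremal sets. For groups of odd order we obtain the sharp bound $k(k+1)/2-4$, again for large $k$. Both results follow from an inverse theorem for zero-sum free sets with fewer than $k(k+1)/2$ subset sums.
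\end{abstract}

\maketitle

\bigskip
\section{Introduction and Main Results}
\bigskip

Let $A$ be a subset of a finite abelian group $G$, and let $k \in \N$. We write
\begin{itemize}
\item $\Sigma(A)$ for the set of sums of nonempty subsets of $A$, and we call $A$ {\it zero-sum free} if $0 \notin \Sigma(A)$;

\smallskip
\item $\Sigma_0(A)$ for the set $\Sigma(A) \cup \{0\}$;

\smallskip
\item $\mathsf f(k)$ for the minimum of $|\Sigma(A)|$, taken over all finite abelian groups $G$ and all zero-sum free sets $A \subset G$ with $|A| = k$.
\end{itemize}
The function $\mathsf f$ was introduced by R.B. Eggleton and P. Erd{\H o}s \cite{Eg-Er72}, who conjectured that the minimum is always attained in a cyclic group. Every zero-sum free sequence splits into zero-sum free sets, and so lower bounds for $\mathsf f$ are a basic tool in zero-sum theory (see \cite[Section 5.3]{Ge-HK06}). The following is known.

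\medskip
{\bf Theorem A.} {\it
\begin{itemize}
\item The values of $\mathsf f(k)$ for $k = 1,2,3,4,5$ are $1,3,5,8,13$ $($\cite{Eg-Er72}$)$. Moreover, $\mathsf f(6) = 19$ $($\cite{G-L-P-S08}$)$ and $\mathsf f(7) = 24$ $($\cite{Yu-Ze10}$)$.

\smallskip
\item $\mathsf f(k) \le \lfloor k^2/2 \rfloor + 1$ for every $k \in \N$ $($\cite{Eg-Er72}$)$.

\smallskip
\item $\mathsf f(k) \ge k^2/9$ $($\cite{Ol75}$)$, and even $\mathsf f(k) \ge k^2/6$ $($\cite{G-H-H-L-L-P20}$)$, for every $k \in \N$.
\end{itemize}
}

\medskip
Asymptotically sharp estimates are available for two neighbouring questions. Y.O. Hamidoune and G. Z\'emor \cite{Ha-Ze96} showed that a group containing a zero-sum free set of size $k$ has order at least $(1/2-o(1))k^2$. For arbitrary sets $A$ such that $\Sigma_0(A)$ has trivial stabilizer, S. Griffiths \cite{Gr09} proved that $|\Sigma_0(A)| \ge (1/4-o(1))|A|^2$, improving on \cite{D-G-M-S07}. More is known in groups of prime order. There the largest zero-sum free sets were described in \cite{Ng-Sz-Vu08, De-Pr11}, and \'E. Balandraud \cite{Ba12} obtained the following bound by the polynomial method.

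\medskip
{\bf Theorem B.} {\it If $G$ has prime order and $A \subset G$ is zero-sum free with $|A| = k$, then $|\Sigma(A)| \ge k(k+1)/2$.}

\medskip
We determine $\mathsf f(k)$ for all large $k$. In the same range we confirm the conjecture of Eggleton and Erd{\H o}s, and we extend Theorem B to groups of composite order.

\medskip
\begin{thm} \label{thm1}
There is an absolute constant $k_0$ such that the following statements hold for every $k \ge k_0$, every finite abelian group $G$, and every zero-sum free set $A \subset G$ with $|A| = k$.
\begin{enumerate}
\item $|\Sigma(A)| \ge \lfloor k^2/2 \rfloor + 1$. Equality occurs in the cyclic group of order $\lfloor k^2/2 \rfloor + 2$, and thus
\[
\mathsf f(k) = \lfloor k^2/2 \rfloor + 1 \,.
\]

\item If $|G|$ is odd, then $|\Sigma(A)| \ge k(k+1)/2 - 4$.

\smallskip
\item If $\gcd(|G|, 30) = 1$, then $|\Sigma(A)| \ge k(k+1)/2$, unless $\Sigma_0(A)$ is a cyclic group of order $k(k+1)/2$ or $k(k+1)/2-1$.
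\end{enumerate}
\end{thm}

The bound in the second statement is attained for infinitely many $k$. In the third statement both exceptions occur, and none of the primes $2, 3, 5$ can be admitted. We have not computed $k_0$, and the values $\mathsf f(k)$ with $8 \le k < k_0$ remain open. Theorem \ref{thm1} is a consequence of the following inverse result.

\medskip
\begin{thm} \label{thm2}
Let $k$ be sufficiently large, let $G$ be a finite abelian group, and let $A \subset G$ be zero-sum free with $|A| = k$ and $|\Sigma(A)| < k(k+1)/2$. Then there are a subgroup $H \subset G$ and an element $g \in G$ such that $A \subset H + \langle g \rangle$, $|A \cap H| = \lfloor |H|/2 \rfloor$, and one of the following holds.
\begin{enumerate}
\item[(a)] $|H| \in \{2,4,6,9\}$ and $\Sigma_0(A \cap H) = H$. Each $a \in A \setminus H$ lies in a coset $H + j_a g$ with $j_a \in \N$, the sum $s$ of the numbers $j_a$ is smaller than the order of $g+H$ in $G/H$, and
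\[
\Sigma_0(A) = H + \{0, g, \ldots, sg\} \,.
\]

\item[(b)] $|H| \in \{3,5\}$ and $|\Sigma(A)| \ge k(k+1)/2-4$.

\smallskip
\item[(c)] $H = \{0\}$, and $\Sigma_0(A) = \langle g \rangle$ has order $k(k+1)/2$ or $k(k+1)/2-1$.
\end{enumerate}
\end{thm}

\medskip
Both theorems are proved in Section \ref{3}. The greedy method of Erd{\H o}s--Heilbronn \cite{Er-He64} and Olson \cite{Ol75}, together with a theorem of T. Tao and V. Vu on iterated sumsets, places most of $A$ in a short progression of cosets of a subgroup $H$. We then alternate between counting and structure. A lower bound for $|\Sigma(A)|$ forces the first cosets of the progression to be almost full, and this in turn improves the lower bound. After two rounds the error is bounded. At that point $A \cap H$ has to be an extremal zero-sum free subset of $H$, and this is rigid enough to allow an exact count.

\bigskip
\section{Preliminaries} \label{2}
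\bigskip

We write $\N$ for the positive integers, $\N_0 = \N \cup \{0\}$, and $[a,b]$ for the set of integers $x$ with $a \le x \le b$. Throughout, $G$ is a finite abelian group, written additively. For $X \subset G$, $g \in G$ and $l \in \N$, we denote by $lX$ the $l$-fold sumset $X + \ldots + X$, and we set $[a,b]g = \{jg \mid j \in [a,b]\}$. Implied constants are absolute unless a subscript indicates otherwise. From Theorem A we use only the values $\mathsf f(1), \ldots, \mathsf f(5)$ and Olson's bound $\mathsf f(k) \ge k^2/9$. The latter shows that a zero-sum free subset of a group of order $h$ has at most $3\sqrt h$ elements.

\medskip
\begin{lem} \label{small}
Let $A \subset G$ be zero-sum free and $z = |A|$.
\begin{enumerate}
\item If $A_1, \ldots, A_t \subset A$ are pairwise disjoint, then $|\Sigma(A)| \ge \sum_{i=1}^t |\Sigma(A_i)|$.

\smallskip
\item $|\Sigma_0(A)| \ge 2z$. Moreover, $|\Sigma_0(A)| \ge 2z+1$ if $z \ge 4$, and $|\Sigma_0(A)| \ge 2z+2$ if $z \ge 5$.

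\smallskip
\item If $z = 3$ and $|G|$ is odd, then $|\Sigma_0(A)| \ge 7$.
\end{enumerate}
\end{lem}

\begin{proof}
1. This is the inequality of Moser and Scherk, see \cite[Theorem 5.3.1]{Ge-HK06}.

\smallskip
2. For $z \le 5$ use Theorem A. For $z \ge 6$, part 1 and induction give $|\Sigma(A)| \ge 13 + 2(z-5)-1 = 2z+2$.

\smallskip
3. Let $A = \{a,b,c\}$. The elements $a, b, c, a+b+c$ are distinct, and so are $a+b, a+c, b+c, a+b+c$. If $|\Sigma(A)| \le 5$, then two of the sums of pairs lie in $A$, say $a+b = c$ and $a+c = b$. This gives $2a = 0$, which is impossible.
\end{proof}

\medskip
For $B \subset G$ and $x \in G$, let $\lambda_B(x) = |(B+x) \setminus B|$. The next lemma collects standard facts (compare \cite{Er-He64, Ol75}).

\begin{lem} \label{lambda}
Let $B, Y \subset G$.
\begin{enumerate}
\item For $x, y \in G$ we have $\lambda_B(-x) = \lambda_B(x)$ and $\lambda_B(x+y) \le \lambda_B(x) + \lambda_B(y)$. Moreover, $\sum_{x \in G} (|B| - \lambda_B(x)) = |B|^2$.

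\smallskip
\item If $0 \in Y = -Y$, $j \in \N$ and $jY \ne \langle Y \rangle$, then $|jY| \ge j|Y|/3$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Note that $2\lambda_B(x)$ is the size of the symmetric difference of $B$ and $B+x$, and that $|B| - \lambda_B(x)$ counts the pairs $(b,b') \in B \times B$ with $b-b' = x$.

\smallskip
2. The Cayley graph of $\langle Y \rangle$ with respect to $Y$ contains a shortest path $0 = y_0, y_1, \ldots, y_j$. The sets $y_{3i} + Y$ with $0 \le 3i \le j-1$ are pairwise disjoint subsets of $jY$.
\end{proof}

\medskip
\begin{lem}[Tao--Vu] \label{taovu}
There is an absolute constant $\kappa$ with the following property. If $\emptyset \ne X \subset G$ and $l \in \N$ satisfy $l^2|X| \ge \kappa |lX|$, then there are a subgroup $H \subset G$, elements $x, g \in G$ and $M \in \N_0$ such that
\[
lX \subset x + H + [-M,M]g \quad \text{and} \quad (2M+1)|H| \le \kappa |lX| \,.
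\]
\end{lem}

\begin{proof}
This is the case $d = 2$ of \cite[Theorem 1.21]{Ta-Vu08}. That theorem provides a proper symmetric coset progression $Q$ of rank at most $d-1$ such that $lX$ contains a translate of $Q$ and is contained in a translate of a sum of $O_d(1)$ copies of $Q$.
\end{proof}

\medskip
Let $H$ be a finite abelian group of order $h$. The first coordinate of an element of $\Z \times H$ is called its {\it level}. A subgroup $\Lambda \subset \Z \times H$ with an element of positive level has the form $\Z(d,v) \oplus (\{0\} \times H')$, where $d \in \N$, $v \in H$ and $H'$ is a subgroup of $H$. Its index is $dh/|H'|$, and hence
\begin{equation} \label{index}
|\Lambda \cap ([1,M] \times H)| \le \frac{Mh}{(\Z \times H : \Lambda)} \quad \text{for every} \ M \in \N \,.
\end{equation}
The next lemma is of the same type as the results on progressions in subset sums of dense sets of integers in \cite{Sa94}.

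\begin{lem} \label{cover}
For every $K \in \N$ there is a constant $c(K) \ge 10$ with the following property. Let $M \in \N$ and $X \subset [1,M] \times H$, where $n = |X| \ge c(K)$ and $Mh \le Kn$. Suppose that $X \setminus Y$ generates $\Z \times H$ for every $Y \subset X$ with $|Y| \le \sqrt n$. Then there are $D \subset X$ and $b \in \N_0$ such that
\[
|D| \le c(K) \log n \quad \text{and} \quad [b+1, b+M] \times H \subset \Sigma_0(D) \,.
\]
\end{lem}

\begin{proof}
We may suppose that $n$ is large in terms of $K$. At least $n/2$ elements of $X$ have level greater than $n/(2h) \ge M/(2K)$. They form at least $n^2/10$ unordered pairs, whose sums lie in the set $[1,2M] \times H$ of size at most $2Kn$. Hence at least $n/(20K)$ of these pairs have the same sum $y$, and these pairs are disjoint. The level of $y$ is greater than $M/K$ and at most $2M$. Thus $F = (\Z \times H)/\langle y \rangle$ has order at most $2Kn$, and each element of $F$ has at most $K$ preimages in $X$.

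Let $Y \subset X$ with $|Y| \le \sqrt n$, and let $B$ be the image of $\Sigma_0(Y)$ in $F$. The image $W$ of $X \setminus Y$ generates $F$ and has at least $n/(2K)$ elements. Set $\Delta = 13K^2$. By Lemma \ref{lambda}.2, every element of $F$ is a sum of $\Delta$ elements of $W \cup (-W) \cup \{0\}$. By Lemma \ref{lambda}.1, the mean value of $\lambda_B$ on $F$ is $|B|(|F|-|B|)/|F|$, and therefore some $x \in W$ satisfies
\[
\lambda_B(x) \ge \frac{|B|(|F|-|B|)}{\Delta |F|} \,.
\]
Adjoin to $Y$ a preimage of $x$ in $X \setminus Y$. If $|B| \le |F|/2$, then $|B|$ is multiplied by at least $1 + 1/(2\Delta)$. Otherwise $|F|-|B|$ is multiplied by at most $1 - 1/(2\Delta)$. Starting with $Y = \emptyset$, we reach after $O_K(\log n)$ steps a set $D_0 \subset X$ such that $\Sigma_0(D_0)$ maps onto $F$.

Set $b = |D_0|M$. All levels in $\Sigma_0(D_0)$ belong to $[0,b]$, so every element of $[b+1,b+M] \times H$ lies in $\Sigma_0(D_0) + jy$ for some $j \in [1, K(|D_0|+1)]$. We obtain $D$ by adjoining to $D_0$ exactly $K(|D_0|+1)$ pairs with sum $y$ which are disjoint from $D_0$.
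\end{proof}

\medskip
Now fix a subgroup $H \subset G$ and an element $g \in G$. With the pair $(H,g)$ we associate
\[
\Gamma = H + \langle g \rangle \,, \quad h = |H| \quad \text{and} \quad m = (\Gamma : H) \,.
\]
The {\it height} of $a \in \Gamma$ is $\|a\| = \min \{ |j| \mid j \in \Z, \ a \in H + jg \}$, and we set $\|a\| = \infty$ for $a \notin \Gamma$. The {\it weight} of a set $B \subset \Gamma$ is
\[
w(B) = h \sum_{a \in B} \|a\| \,.
\]
We say that $B$ {\it covers} $t \in \N$ if $\Sigma_0(B)$ contains a translate of $H + [1,t]g$. Finally, a {\it lift} of $a \in \Gamma$ is an element $(j,v) \in \Z \times H$ with $jg+v \in \{a,-a\}$. Every $a \in \Gamma$ has a lift of level $\|a\|$.

\begin{lem} \label{frame}
Let $A \subset G$ be zero-sum free and $B \subset A \cap \Gamma$.
\begin{enumerate}
\item Let $X$ consist of one lift of each element of $B$. Then $|X| = |B|$, and if $[b+1,b+t] \times H \subset \Sigma_0(X)$ for some $b \in \Z$, then $B$ covers $t$.

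\smallskip
\item If $B$ covers $t$ and $a \in A \setminus B$ satisfies $\|a\| \le t$, then $B \cup \{a\}$ covers $t + \|a\|$.

\smallskip
\item Suppose that $B$ covers $t$ and $B \ne A \cap \Gamma$. Then $t < m$ and $|\Sigma_0(B)| \ge th$. If in addition some $a \in A \setminus B$ satisfies $\|a\| \ge t$, then $|\Sigma_0(A)| \ge 2th$.

\smallskip
\item Let $|B \setminus H| = n = qh+r$ with $r \in [0,h-1]$. For $j \in \N_0$, set $u_j = jh - |\{a \in B \mid 1 \le \|a\| \le j\}|$. Then $0 = u_0 \le u_1 \le \ldots$, and
\[
w(B) \ge \frac{n(n+h) + r(h-r)}{2} + h \sum_{j=0}^{q} u_j \,,
\]
with equality if and only if no element of $B$ has height greater than $q+1$. In particular, $w(B) \ge n^2/2$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The sum of two distinct elements of $A$ is nonzero, so their lifts are distinct. The second assertion holds because changing the sign of an element only translates the set of subset sums.

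\smallskip
2. If $P \subset \Sigma_0(B)$ is a translate of $H + [1,t]g$, then $P \cup (P+a)$ is a translate of $H + [1, t+\|a\|]g$.

\smallskip
3. If $t \ge m$, then $\Sigma_0(B) = \Gamma$ contains the negative of an element of $(A \cap \Gamma) \setminus B$, and $A$ is not zero-sum free. Thus $t < m$, and the set $P$ above has $th$ elements. If $\|a\| \ge t$, then $P$ and $P+a$ are disjoint.

\smallskip
4. By part 1, each height occurs at most $h$ times in $B$, so the $u_j$ are nondecreasing. Exactly $n - jh + u_j$ elements of $B$ have height greater than $j$. Hence $w(B) = h \sum_{j \ge 0} (n - jh + u_j)$, and all terms of this sum are nonnegative. We drop the terms with $j > q$ and use that $h \sum_{j=0}^q (n-jh) = (n(n+h) + r(h-r))/2$.
\end{proof}

\bigskip
\section{Proof of Theorem \ref{thm2} and its consequences} \label{3}
\bigskip

\begin{proof}[Proof of Theorem \ref{thm2}]
Set $N = |\Sigma_0(A)|$, so that $N \le k(k+1)/2$. We use throughout that $k$ is large. The first two assertions produce the pair $(H,g)$.

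\medskip
\begin{enumerate}
\item[{\bf A1.}\,] There are a pair $(H,g)$, a number $M \in \N$ with $Mh = O(k)$, and a set $C \subset A$ with $|C| \ge 0.98k$ such that $\|a\| \le M$ for all $a \in C$.
\end{enumerate}

\smallskip
\noindent {\it Proof of \,{\bf A1}}.\, Let $q = \lfloor k/1000 \rfloor$. Take a maximal family of pairwise disjoint $q$-element subsets of $A$ having at least $k^2/25$ nonempty subset sums each. By Lemma \ref{small}.1 it has at most $13$ members. Let $A'$ be the complement in $A$ of their union. By maximality, every subset of $A'$ with at most $q$ elements has fewer than $k^2/25$ nonempty subset sums.

We choose distinct elements $a_1, \ldots, a_q \in A'$ one after another. With $B_i = \Sigma_0(\{a_1, \ldots, a_i\})$, we let $a_{i+1}$ maximize $\lambda_{B_i}$ on $A' \setminus \{a_1, \ldots, a_i\}$. Since $|B_{i+1}| = |B_i| + \lambda_{B_i}(a_{i+1})$ and $|B_q| \le k^2$, there is an integer $i$ with $q/2 \le i < q$ and $\lambda_{B_i}(a_{i+1}) \le 3000k$. We set
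\[
B = B_i \,, \quad C = A' \setminus \{a_1, \ldots, a_i\} \quad \text{and} \quad X = C \cup (-C) \cup \{0\} \,.
\]
Then $|C| \ge k - 14q \ge 0.98k$ and $\lambda_B(x) \le 3000k$ for all $x \in X$. Olson's bound and the choice of $A'$ give $q^2/36 \le |B| \le k^2/25+1$.

Let $L = \lfloor |B|/(6000k) \rfloor$, so that $k = O(L)$. By Lemma \ref{lambda}.1, every $x \in LX$ satisfies $\lambda_B(x) \le |B|/2$, and there are at most $2|B|$ such elements. Using Olson's bound for $C$, we get
\begin{equation} \label{notall}
|LX| \le 2|B| < k^2/10 < |C|^2/9 \le |\langle X \rangle| \,.
\end{equation}
Let $l = \lfloor \sqrt k \rfloor$. By \eqref{notall}, Lemma \ref{lambda}.2 applies to $Y = lX$ and $j = \lfloor L/l \rfloor$, and it shows that $|lX| = O(k^{3/2})$. As $l^2|X| \ge k^2/2$, we may use Lemma \ref{taovu}. Since $0 \in lX$, we obtain a pair $(H,g)$ and a number $M_0 \in \N_0$ with
\[
lX \subset H + [-2M_0, 2M_0]g \quad \text{and} \quad (2M_0+1)h = O(k^{3/2}) \,.
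\]
In particular $X \subset \Gamma$, so $mh > k^2/10$ by \eqref{notall}, and hence $m > 6M_0$.

Let $a \in C$. For $\nu \in [1,l]$, choose $j_\nu \in [-2M_0, 2M_0]$ with $\nu a \in H + j_\nu g$. For $\nu < l$, the integer $j_{\nu+1} - j_\nu - j_1$ is a multiple of $m$ of absolute value at most $6M_0$, so it vanishes. Thus $j_l = l j_1$ and $\|a\| \le 2M_0/l$. Therefore $M = \max_{a \in C} \|a\|$ satisfies $Mh = O(k)$. Finally, $M \ge 1$ because $h < |\langle X \rangle|$. \qed

\medskip
\begin{enumerate}
\item[{\bf A2.}\,] There are a pair $(H,g)$, a number $M \in \N$ with $Mh = O(k)$, and sets $D \subset C \subset A$ such that $|C| \ge 0.95k$, $1 \le \|a\| \le M$ for all $a \in C$, $|D| = O(\log k)$, and $D$ covers $M$.
\end{enumerate}

\smallskip
\noindent {\it Proof of \,{\bf A2}}.\, We start with the data of {\bf A1} and remove from $C$ its at most $3 \sqrt h = O(\sqrt k)$ elements in $H$. Lifting the remaining elements, we get a set $X \subset [1,M] \times H$ with $|X| \ge 0.97k$. As long as there is a set $Y \subset X$ with $|Y| \le \sqrt k$ and $\langle X \setminus Y \rangle \ne \langle X \rangle$, we replace $X$ by $X \setminus Y$. Each step at least doubles the index of $\langle X \rangle$, and by \eqref{index} this index is $O(1)$ while $|X| \ge k/2$. So the process stops after $O(1)$ steps, with $|X| \ge 0.95k$.

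Write $\langle X \rangle = \Z(d,v) \oplus (\{0\} \times H')$. We replace $(H,g)$ by $(H', dg+v)$, $M$ by $\lfloor M/d \rfloor$, and $C$ by the set of elements whose lifts have survived. Under the natural identification of $\langle X \rangle$ with $\Z \times H'$, the set $X$ consists of lifts of the elements of $C$ with respect to the new pair. It satisfies the assumptions of Lemma \ref{cover} with $K = O(1)$. That lemma and Lemma \ref{frame}.1 provide $D$. \qed

\medskip
From now on $H, g, M, C$ and $D$ are as in {\bf A2}. Lemma \ref{frame}.4 shows that $w(C) \ge 0.45k^2$.

\medskip
\begin{enumerate}
\item[{\bf A3.}\,] Let $B \subset A \cap \Gamma$, $a_0 \in (A \cap \Gamma) \setminus B$ and $R \ge 0$ with $R + h\|a_0\| \le k^2/10$. Suppose that $B$ covers some $t \ge M$ with $th \ge w(B) - R$. Then $A \subset \Gamma$ and $N \ge w(A) - R - h\|a_0\|$.
\end{enumerate}

\smallskip
\noindent {\it Proof of \,{\bf A3}}.\, By Lemma \ref{frame}.2, the set $B' = B \cup (C \setminus \{a_0\})$ covers some $t'$ with
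\[
t'h \ge w(B') - R \ge w(C) - h\|a_0\| - R \ge 0.35k^2 > N/2 \,.
\]
Since $a_0 \notin B'$, Lemma \ref{frame}.3 gives $\|a\| < t'$ for all $a \in A \setminus B'$. Thus $A \subset \Gamma$. By Lemma \ref{frame}.2 again, $A \setminus \{a_0\}$ covers some $t''$ with $t''h \ge w(A \setminus \{a_0\}) - R$, and $N \ge t''h$ by Lemma \ref{frame}.3. \qed

\medskip
We apply {\bf A3} with $B = D$, $t = M$, $R = w(D) = O(k \log k)$ and any $a_0 \in C \setminus D$. This yields
\begin{equation} \label{first}
A \subset \Gamma \quad \text{and} \quad w(A) \le k^2/2 + O(k \log k) \,.
\end{equation}
We set $Z = A \cap H$, $z = |Z|$ and $T = \lfloor k/(4h) \rfloor$. For $i \in \N_0$, let
\[
A_i = \{a \in A \mid 1 \le \|a\| \le i\} \quad \text{and} \quad u_i = ih - |A_i| \,,
\]
and let $u = u_T$. Lemma \ref{frame}.4 implies that
\begin{equation} \label{weight}
w(A) \ge \frac{(k-z)(k-z+h)}{2} + u_i (k-z-ih) \quad \text{for all} \ i \in \N_0 \,.
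\end{equation}
Note also that at most $u$ numbers in $[1,T]$ fail to occur as heights of elements of $A$.

\medskip
\begin{enumerate}
\item[{\bf A4.}\,] We have $h = O(1)$, $u = O(1)$ and $N \ge w(A) - O(1)$.
\end{enumerate}

\smallskip
\noindent {\it Proof of \,{\bf A4}}.\, We show that, for every real number $E$ with $2 \le E \le \sqrt k$, the inequality $w(A) \le k^2/2 + Ek$ implies
\begin{equation} \label{boot}
h = O(E) \,, \quad u = O(E) \quad \text{and} \quad N \ge w(A) - O(E \log E) \,.
\end{equation}
This is enough. Indeed, by \eqref{first} we may first take $E = O(\log k)$. Then \eqref{boot} gives $w(A) \le N + O(\log^2 k) \le k^2/2 + 2k$, and so we may take $E = 2$.

Suppose that $w(A) \le k^2/2 + Ek$. Since $z \le 3\sqrt h \le k/2$, inequality \eqref{weight} with $i = T$ gives
\[
h/4 - 3 \sqrt h + u/4 \le E \,,
\]
and hence $h = O(E)$ and $u = O(E)$.

Let $c_1 \ge c(2)$ be an absolute constant such that $c(2) \log n + 2 \le n/2$ for all $n \ge c_1$. Let $M_1$ be the least integer with $M_1 h \ge 4u + c_1$. Then $M_1 h = O(E)$ and $M_1 \le T$, and $n = |A_{M_1}|$ satisfies
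\[
M_1 h \ge n \ge M_1 h - u \ge \max \{ 3M_1h/4 \,, \ 3u + c_1 \} \,.
\]
We lift $A_{M_1}$ to a set $X \subset [1,M_1] \times H$. By \eqref{index}, a proper subgroup of $\Z \times H$ contains at most $M_1h/2 \le 2n/3 < n - \sqrt n$ elements of $X$. Thus Lemma \ref{cover} applies with $K = 2$, and there is a set $D_1 \subset A_{M_1}$ which covers $M_1$ and has at most $c(2) \log n$ elements. We pick $a_0 \in A_{M_1} \setminus D_1$ and note that $w(D_1) + h\|a_0\| = O(E \log E)$.

Now we adjoin to $D_1$ the other elements of $B = A_T \setminus \{a_0\}$, in order of increasing height. We check that Lemma \ref{frame}.2 applies at each step. This is clear for heights up to $M_1$, and once these have been used the covered number is at least
\[
M_1 + n - |D_1| - 1 \ge M_1 + u + 1 \,.
\]
At a later stage, let $j'$ be the maximum of $M_1$ and the heights used so far, and suppose that the covered number is $t \ge j' + u + 1$. The next height $j$ satisfies $j \le j' + u + 1 \le t$, and the new covered number is $t + j \ge j + u + 1$. So the process continues to the end, and $B$ covers some $t$ with $th \ge w(B) - w(D_1)$.

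Since $|B| = Th - u - 1 \ge k/5$, we have $w(B) \ge k^2/50$, and thus $th \ge k^2/100 \ge Mh$. Now {\bf A3} with $R = w(D_1)$ gives the last part of \eqref{boot}. \qed

\medskip
Let $A \setminus Z = \{a_1, \ldots, a_{k-z}\}$, numbered so that the heights $j_i = \|a_i\|$ are nondecreasing. We set $s_i = j_1 + \ldots + j_i$ and $s = s_{k-z}$, so that $w(A) = hs$.

\medskip
\begin{enumerate}
\item[{\bf A5.}\,] We have $z = \lfloor h/2 \rfloor$, each of the heights $1, 2, 3$ occurs exactly $h$ times, and $j_{i+1} \le s_i - 2$ whenever $j_{i+1} \ge 4$.
\end{enumerate}

\smallskip
\noindent {\it Proof of \,{\bf A5}}.\, Let $i_0 = u+4$. By {\bf A4} and \eqref{weight},
\[
k^2/2 + k/2 \ge N \ge k^2/2 + (h/2 - z + u_{i_0})k - O(1) \,.
\]
Hence $h - 2z + 2u_{i_0} \le 1$. On the other hand, $h \ge |\Sigma_0(Z)| \ge 2z$ by Lemma \ref{small}.2. So $z = \lfloor h/2 \rfloor$ and $u_{i_0} = 0$, which means that every height in $[1,i_0]$ occurs exactly $h$ times.

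Let $j = j_{i+1} \ge 4$. If $j \le i_0$, then $s_i \ge j(j-1)/2 \ge j+2$. If $i_0 < j \le T$, then the largest height $j' < j$ occurring in $A$ satisfies $j' \ge i_0$ and $j' \ge j-u-1$, and so $s_i \ge j' + (i_0 - 1) \ge j+2$. If $j > T$, then $hs_i \ge w(A_T) \ge k^2/50$, whereas
\[
hj = w(A) - w(A \setminus \{a_{i+1}\}) \le N + O(1) - (k-z-1)^2/2 = O(k) \,.
\]
So $j \le s_i - 2$ in all cases. \qed

\medskip
It remains to count the subset sums exactly.

\smallskip
\noindent {\bf Case 1.} $h = 1$.

Here $z = 0$, and $s \ge k(k+1)/2 \ge N$ by Lemma \ref{frame}.4. The empty set covers $1$. Adjoining $a_1, a_2, \ldots$ in this order, we see from {\bf A5} and Lemma \ref{frame}.2 that $A$ covers $s+1$. As $N < s+1$, this forces $m \le s$ and $\Sigma_0(A) = \Gamma$. Thus $m = N \le k(k+1)/2$.

By {\bf A5} the same procedure works if we skip the element $a_3$ of height $3$. Hence $A \setminus \{a_3\}$ covers $s-2$, and Lemma \ref{frame}.3 gives $m \ge s-1 \ge k(k+1)/2-1$. This is alternative (c).

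\smallskip
\noindent {\bf Case 2.} $h \ge 2$.

Set $e = h - |\Sigma_0(Z)|$. Since $z = \lfloor h/2 \rfloor$, Lemma \ref{small} and the trivial bound $|\Sigma_0(Z)| \le 2^z$ leave only the possibilities
\[
h \in \{2,4,6,7,9\} \ \text{and} \ e = 0 \,, \qquad \text{or} \qquad h \in \{3,5\} \ \text{and} \ e = 1 \,.
\]
The $h$ elements of height $1$ lie in the cosets $H+g$ and $H-g$, which are distinct because the height $2$ occurs. Assume that $A$ meets both cosets. If $a \in A \cap (H+g)$ and $a' \in A \cap (H-g)$, then $a+a'$ lies in the set $H \setminus (-\Sigma_0(Z))$, which has $e$ elements. This is impossible for $e = 0$. It is also impossible for $e = 1$, because then $h \ge 3$ and there are two different such sums. Thus, replacing $g$ by $-g$ if necessary, we have $\{a_1, \ldots, a_h\} = H+g$.

We prove the following two statements by induction on $i \in [h, k-z]$.
\begin{enumerate}
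\item[(i)] $a_\mu \in H + j_\mu g$ for all $\mu \in [1,i]$.

\item[(ii)] For each $\nu \in [e, s_i-e]$, every element of $H + \nu g$ is the sum of a subset of $Z \cup \{a_1, \ldots, a_i\}$ whose heights add up to $\nu$.
\end{enumerate}
Let $i = h$, so that $s_i = h$. Then (i) holds, and (ii) is clear if $e = 0$. If $e = 1$ and $\nu \in [1,h-1]$, then there are two $\nu$-element subsets of $H+g$ with different sums. The two corresponding translates of $\Sigma_0(Z)$ omit different elements of $H + \nu g$, so (ii) holds.

For the step from $i$ to $i+1$, let $j = j_{i+1} \ge 2$. We have $j \le s_i - e$. This follows from $s_i \ge h \ge 2+e$ if $j = 2$, from $s_i \ge 3h$ if $j = 3$, and from {\bf A5} if $j \ge 4$. If $a_{i+1} \in H - jg$, then (ii) represents $-a_{i+1}$ as a sum of other elements of $A$, a contradiction. So $a_{i+1} \in H + jg$. Statement (ii) follows because
\[
[e, s_i-e] \cup [e+j, s_i-e+j] = [e, s_{i+1}-e] \,.
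\]

Now take $i = k-z$. If $m \le s-e$, then (ii) with $\nu = m$ yields a nonempty subset of $A$ with sum zero. Hence $m > s-e$.

Suppose that $e = 0$. Then $\Sigma_0(A) = H + [0,s]g$ and
\begin{equation} \label{exact}
N = h(s+1) = w(A) + h \,.
\end{equation}
For $h = 7$, \eqref{weight} and \eqref{exact} would give $N \ge (k-3)(k+4)/2 + 7 > k(k+1)/2$. So $h \in \{2,4,6,9\}$, and alternative (a) holds.

Suppose that $e = 1$. The cosets $H + \nu g$ with $\nu \in [1,s-1]$ are contained in $\Sigma_0(A)$. Since $m \ge s$, they differ from each other and from $H$ and $H+sg$. The sets $\Sigma_0(Z) \subset H$ and $a_1 + \ldots + a_{k-z} + \Sigma_0(Z) \subset H+sg$ are also contained in $\Sigma_0(A)$. They have $h-1$ elements each, and only the first one contains $0$, so their union has at least $h$ elements. As $h = 2z+1$ and $z \le 2$, we conclude from \eqref{weight} that
\[
N \ge hs = w(A) \ge \frac{(k-z)(k+z+1)}{2} \ge \frac{k(k+1)}{2} - 3 \,.
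\]
This is alternative (b).
\end{proof}

\medskip
We turn to the direct problem, and begin with the sets which will turn out to be extremal. Let $H \subset G$ be a subgroup of order $h \in \{2,4,6\}$, and let $Z \subset H$ be zero-sum free with $|Z| = h/2$. Such sets exist: take a basis if $H$ has exponent $2$, take $\{1,2\}$ in $\Z/4\Z$, and take $\{1,3,4\}$ in $\Z/6\Z$. Let $q \in \N$ and $g \in G$, and consider
\begin{equation} \label{extremal}
A = Z \cup (H + [1,q]g) \cup Y \,, \quad \text{where} \quad Y \subset H + (q+1)g \,.
\end{equation}
Here we require that $|Y| \le 1$ if $h = 2$, that $Y = \emptyset$ if $h \in \{4,6\}$, and that the order of $g+H$ exceeds $s = hq(q+1)/2 + (q+1)|Y|$. The case $h = 2$ is the classical example behind the upper bound in Theorem A.

Reduction modulo $H$ shows that $A$ is zero-sum free. By Lemma \ref{small}.2 we have $\Sigma_0(Z) = H$, and so $\Sigma_0(A) = H + [0,s]g$. With $k = |A|$ and $r = |Y|$, this set has
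\begin{equation} \label{count}
h(s+1) = \frac{k^2}{2} + \Big( h - \frac{h^2}{8} \Big) + \frac{r(h-r)}{2}
\end{equation}
elements. In each of the permitted cases this number equals $\lfloor k^2/2 \rfloor + 2$.

\begin{proof}[Proof of Theorem \ref{thm1}]
For the lower bounds we may suppose that $|\Sigma(A)| < k(k+1)/2$. We apply Theorem \ref{thm2} and keep the notation of its proof. If $h = 9$, then \eqref{weight} and \eqref{exact} give $N \ge (k-4)(k+5)/2 + 9 = k(k+1)/2-1$. Hence $|\Sigma(A)| \ge k(k+1)/2-4$ whenever $h$ is odd, which proves 2. If $\gcd(|G|,30) = 1$, then only alternative (c) is possible, which proves 3.

For 1.\ it remains to consider $h \in \{2,4,6\}$. Let $r \in [0,h-1]$ be the residue of $k - h/2$ modulo $h$. By \eqref{exact} and Lemma \ref{frame}.4,
\begin{equation} \label{final}
N \ge \frac{k^2}{2} + \Big( h - \frac{h^2}{8} \Big) + \frac{r(h-r)}{2} \ge \frac{k^2+3}{2} \,,
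\end{equation}
and so $N \ge \lfloor k^2/2 \rfloor + 2$. To see that equality occurs, let $n = \lfloor k^2/2 \rfloor + 2$, which is even. In $G = \Z/n\Z$, take the set \eqref{extremal} with $h = 2$, $g = 1$, $q = \lfloor (k-1)/2 \rfloor$ and $|Y| = k-1-2q$. By \eqref{count} the order $n/2$ of $g+H$ equals $s+1$, as required.
\end{proof}

\begin{cor}
For all sufficiently large $k$, the zero-sum free sets $A$ with $|A| = k$ and $|\Sigma(A)| = \mathsf f(k)$ are precisely the $k$-element sets of the form \eqref{extremal}.
\end{cor}

\begin{proof}
We have seen that these sets are extremal. Conversely, let $N = \lfloor k^2/2 \rfloor + 2$. Then alternative (a) holds with $h \in \{2,4,6\}$, and \eqref{final} shows that $r = 0$ unless $h = 2$. In each of these cases the first inequality in \eqref{final} must be an equality. Write $k - h/2 = qh+r$. By Lemma \ref{frame}.4, each height in $[1,q]$ occurs $h$ times, and the remaining $r$ elements of $A \setminus H$ have height $q+1$. Together with (i) and $s < m$, this gives \eqref{extremal}.
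\end{proof}

\medskip
The following examples justify the remarks made after Theorem \ref{thm1}.

\begin{enumerate}
\item Let $k = 5q+2$, $s = 5q(q+1)/2$, $G = \Z/5s\Z$, $H = \langle s \rangle$ and $A = \{s, 2s\} \cup (H + [1,q])$. A subset of $A$ with sum in $H$ contains either none or all of the elements of $A \setminus H$, and these elements add up to $s$. Hence $A$ is zero-sum free, and
\[
|\Sigma(A)| \le 5s-1 = k(k+1)/2-4 \,.
\]
The order of $G$ is odd if $q \equiv 1, 2 \pmod 4$.

\smallskip
\item Let $H = \langle v \rangle$ have order $h \in \{3,5\}$, with $Z = \{v\}$ if $h = 3$ and $Z = \{v,2v\}$ if $h = 5$. Let $G = H \oplus \langle g \rangle$, where $g$ has sufficiently large prime order, and let $A = Z \cup (H + [1,q]g)$. Then $A$ is zero-sum free, and $\Sigma_0(A)$ is not a group. With $s = hq(q+1)/2$ and $k = |A|$ we have
\[
|\Sigma_0(A)| \le h(s-1) + 2(h-1) = k(k+1)/2 \,.
\]
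So the primes $3$ and $5$ cannot be admitted in Theorem \ref{thm1}.3. The sets \eqref{extremal} show the same for the prime $2$.

\smallskip
\item The nonempty subset sums of the set of integers $\{1,-2,3,4,\ldots,k\}$ are nonzero and lie in $[-2, k(k+1)/2-2]$ (compare \cite{Ng-Sz-Vu08, De-Pr11}). For large $k$, this set therefore stays zero-sum free modulo $k(k+1)/2$ and modulo $k(k+1)/2-1$, and its subset sums give all nonzero residues.
\end{enumerate}

\bigskip
\section{Concluding remarks and open problems} \label{4}
\bigskip

The finiteness of $G$ plays no role in Theorem \ref{thm1}.1. If $A$ is a finite subset of an arbitrary abelian group, then $\langle A \rangle$ has a finite quotient in which the elements of $\Sigma_0(A)$ remain distinct. Thus $\mathsf f(k)$ does not change if infinite groups are allowed.

Some restriction on $k$ is necessary, since $\mathsf f(4) = 8$ and $\mathsf f(7) = 24$ are both smaller than $\lfloor k^2/2 \rfloor + 1$. Both exceptions are reflected in Theorem \ref{thm2}. The first comes from the set $\{1,3,4,7\} \subset \Z/9\Z$, which is responsible for the case $|H| = 9$. The second comes from the known set in $\Z/25\Z$ obtained by taking $q = 1$ in the first example above. For $q \ge 2$, the bound $k(k+1)/2-4$ in that example exceeds $\lfloor k^2/2 \rfloor + 1$. Our proof says nothing about small $k$, because $k_0$ depends on the large constant in Lemma \ref{taovu}.

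\begin{prob}
Is $\mathsf f(k) = \lfloor k^2/2 \rfloor + 1$ for every $k \in \N \setminus \{4,7\}$?
\end{prob}

Theorem B holds without any condition on $k$, and one may ask for the same in groups of odd order.

\begin{prob}
Does every zero-sum free set of $k$ elements in an abelian group of odd order have at least $k(k+1)/2-4$ nonempty subset sums?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ba12}
\'E. Balandraud, \emph{An addition theorem and maximal zero-sum free sets in $\Z/p\Z$}, Israel J. Math. \textbf{188} (2012), 405--429.

\bibitem{De-Pr11}
J.-M. Deshouillers and G. Prakash, \emph{Large zero-free subsets of $\Z/p\Z$}, Integers \textbf{11} (2011).

\bibitem{D-G-M-S07}
M. DeVos, L. Goddyn, B. Mohar, and R. \v{S}\'amal, \emph{A quadratic lower bound for subset sums}, Acta Arith. \textbf{129} (2007), 187--195.

\bibitem{Eg-Er72}
R.B. Eggleton and P. Erd{\H o}s, \emph{Two combinatorial problems in group theory}, Acta Arith. \textbf{21} (1972), 111--116.

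\bibitem{Er-He64}
P. Erd{\H o}s and H. Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{G-H-H-L-L-P20}
W. Gao, M. Huang, W. Hui, Y. Li, C. Liu, and J. Peng, \emph{Sums of sets of abelian group elements}, J. Number Theory \textbf{208} (2020), 208--229.

\bibitem{G-L-P-S08}
W. Gao, Y. Li, J. Peng, and F. Sun, \emph{Subsums of a zero-sum free subset of an abelian group}, Electron. J. Combin. \textbf{15} (2008), R116.

\bibitem{Ge-HK06}
A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{Gr09}
S. Griffiths, \emph{Asymptotically tight bounds on subset sums}, Acta Arith. \textbf{138} (2009), 53--72.

\bibitem{Ha-Ze96}
Y.O. Hamidoune and G. Z\'emor, \emph{On zero-free subset sums}, Acta Arith. \textbf{78} (1996), 143--152.

\bibitem{Ng-Sz-Vu08}
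H.H. Nguyen, E. Szemer\'edi, and V.H. Vu, \emph{Subset sums modulo a prime}, Acta Arith. \textbf{131} (2008), 303--316.

\bibitem{Ol75}
J.E. Olson, \emph{Sums of sets of group elements}, Acta Arith. \textbf{28} (1975), 147--156.

\bibitem{Sa94}
A. S\'ark\"ozy, \emph{Finite addition theorems, II}, J. Number Theory \textbf{48} (1994), 197--218.

\bibitem{Ta-Vu08}
T. Tao and V. Vu, \emph{John-type theorems for generalized arithmetic progressions and iterated sumsets}, Adv. Math. \textbf{219} (2008), 428--449.

\bibitem{Yu-Ze10}
P. Yuan and X. Zeng, \emph{On zero-sum free subsets of length $7$}, Electron. J. Combin. \textbf{17} (2010), R104.

\end{thebibliography}

\end{document}
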